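\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\HN}{\mathbb{H}^N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Isom}{{\rm Isom}_+}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Redundant representations of free groups]{Redundant representations of free groups: a question of Gelander and Minsky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 3$ and let $N\ge 5$ be odd. We construct a representation of the free group $F_n$ into $\Isom(\HN)$ which maps the primitive elements onto a dense set, but is discrete on every proper free factor. This gives a negative answer to a question of Gelander and Minsky.
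\end{abstract}

\maketitle

\section{Introduction}

We consider the action of ${\rm Aut}(F_n)$ on $\Hom(F_n,G)$, where $F_n$ is a free group of rank $n\ge 3$ and $G$ is a connected simple Lie group with trivial center. A representation is {\em redundant} if some proper free factor of $F_n$ has dense image. Gelander and Minsky \cite{GM} proved that the action on the set of redundant representations is minimal and ergodic, so one would like to recognize these representations.

Let $P_n\subset F_n$ be the set of {\em primitive} elements, i.e.\ the elements which belong to some basis. If $F_n=A*\langle t\rangle$, then every element of the coset $At$ is primitive. Therefore, $\rho(P_n)$ is dense in $G$ whenever $\rho$ is redundant. Gelander and Minsky \cite[Section 7]{GM} asked whether the converse holds. Our main theorem shows that it fails for the group $\Isom(\HN)=\SO_0(N,1)$ in every odd dimension $N\ge5$.

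\begin{theorem}\label{main}
If $n\ge 3$ and $N\ge 5$ is odd, then there is a representation $\rho:F_n\to\Isom(\HN)$ such that $\rho(P_n)$ is dense in $\Isom(\HN)$ and the restriction of $\rho$ to every proper free factor is discrete and faithful. In particular, $\rho$ is not redundant.
\end{theorem}

The parity assumption cannot be removed. In fact, the answer is positive whenever the elliptic elements of $G$ have interior.

\begin{prop}\label{positive}
Let $G$ be a connected, non-compact, simple Lie group with trivial center which has a compact Cartan subgroup, and let $n\ge3$. If $\rho\in\Hom(F_n,G)$ and $\rho(P_n)$ is dense in $G$, then $\rho$ is redundant.
\end{prop}

Together these results decide the question for all groups of real rank one, with a single exception.

\begin{corollary}\label{rankone}
Let $G$ be a connected simple Lie group of real rank one with trivial center, other than $\PSL(2,\C)$, and let $n\ge 3$. Density of $\rho(P_n)$ implies redundancy for every $\rho\in\Hom(F_n,G)$ if and only if $G$ is not isomorphic to $\Isom(\HN)$ with $N$ odd.
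\end{corollary}

We do not determine what happens for $\PSL(2,\C)$, or for groups of higher rank with no compact Cartan subgroup.

The discreteness in Theorem \ref{main} comes from a combination theorem which holds in every dimension. A cyclically reduced word is {\em blocking} if its Whitehead graph is connected and has no cut vertex. A discrete free subgroup $A$ of $\Isom(\HN)$ {\em has blocking cusps} if it is geometrically finite and has a basis in which every maximal parabolic subgroup is generated by a conjugate of a blocking word.

\begin{theorem}\label{combination}
Let $A\subset\Isom(\HN)$ be a free group of rank at least two with blocking cusps and let $o\in\HN$. There exists $D>0$ with the following property. If $v\in\Isom(\HN)$ and
\begin{equation}\label{hyp}
d(o,y^ko)\ge D\qquad\text{for all } y\in AvA\text{ and all } k\ge1,
\end{equation}
then the representation of $A*\langle t\rangle$ which is the identity on $A$ and takes $t$ to $v$ is discrete and faithful on every proper free factor.
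\end{theorem}

The hypothesis allows the convex hulls of $A$ and $vAv^{-1}$ to cross deep in their cusps, so the group generated by $A$ and $v$ need not be discrete.

\medskip\noindent
{\bf Historical overview:}
When $G$ is compact, Gelander \cite{gelander} used redundancy to prove that ${\rm Aut}(F_n)$ acts ergodically on $\Hom(F_n,G)$. For $G=\PSL(2,\C)$, Minsky \cite{minsky} discovered an open set of representations which have dense image but are not redundant. They are primitive-stable, and he found them by deforming geometrically finite groups with blocking cusps. His key observation is that Whitehead's Lemma keeps the axes of primitive elements out of such cusps, and our Lemma \ref{syllables} is a relative form of it. Minsky and Moriah \cite{MM} used Minsky's method to present lattices by primitive-stable representations, and Jeon, Kim, Ohshika and Lecuire \cite{JKOL} extended it to geometrically infinite groups. For $\PSL(2,\mathbb{Q}_p)$, by contrast, Glasner and Levinson-Sela \cite{GL} recently showed that every representation with dense, torsion-free image is redundant. See Lubotzky \cite{lubotzky} for a survey.

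Primitive-stable representations cannot answer the question of Gelander and Minsky, since for them only finitely many primitive conjugacy classes have translation length below a given bound. Our examples have parabolic elements in a non-generic way and lie in a set of measure zero. They therefore say nothing about the separate question, also recorded in \cite[Section 7]{GM}, of whether almost every representation is redundant or primitive-stable.

\bigskip\noindent
{\bf Outline of argument:}
In section \ref{words} we use Whitehead's Lemma to restrict the syllables of a word which lies in a proper free factor of $A*\langle t\rangle$. In section \ref{comb} we feed these restrictions into a cancellation argument, in the spirit of Nielsen's method for groups acting on hyperbolic spaces (see Kapovich--Weidmann \cite{KW}), and obtain Theorem \ref{combination}.

In section \ref{existence} we construct a Zariski dense group $A$ with two blocking cusps and critical exponent less than $2$. In section \ref{geodesics} we build two geodesics in its convex hull which visit the two cusps in turn, one running further and further ahead of the other. At each moment at least one of them is deep in a cusp. This device goes back to Khintchine's construction of singular vectors (see Weiss \cite{weiss}).

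In section \ref{random} we take $v$ to be a random isometry carrying the first geodesic to the second. Each joint visit to a cusp produces a family of elements of $Av$, and the conjugacy classes in these families become dense. A Poincar\'e series estimate shows that all other elements of $Av$ are likely to have large translation length, while the families are treated by direct computation. Hence (\ref{hyp}) holds with positive probability. We complete the proof of Theorem \ref{main} in section \ref{proof} and prove Proposition \ref{positive} in section \ref{cartan}.

\section{Background}

\subsection{Whitehead graphs}
Fix a basis of a free group. The {\em Whitehead graph} ${\rm Wh}(w)$ of a cyclically reduced word $w$ has a vertex for each letter, i.e.\ for each basis element and each inverse of one. It has an edge from $y$ to $z^{-1}$ whenever $yz$ is a pair of cyclically consecutive letters of $w$. A graph is {\em 2-connected} if it is connected and has no cut vertex. An element is {\em separable} if it lies in a proper free factor.

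\medskip\noindent
{\bf Whitehead's Lemma:} (\cite{whitehead}, see also \cite{stallings})
{\em If a non-trivial cyclically reduced word is separable, then its Whitehead graph is not 2-connected.}

\medskip
A 2-connected graph remains so if we subdivide an edge, or attach a new path joining two distinct vertices.

\subsection{Hyperbolic space}
Let $(y|z)_x$ denote the Gromov product and let $\ell(g)$ denote the translation length of an isometry $g$. Fix $\delta\ge1$ so that triangles in $\HN$ are $\delta$-thin and
$$(y|z)_x\ge\min\{(y|w)_x,(w|z)_x\}-\delta,\qquad (y|z)_x\le d(x,[y,z])\le (y|z)_x+\delta.$$
If $(z_{i-1}|z_{i+1})_{z_i}\le K$ and $d(z_{i-1},z_i)>2K+2\delta$ for all $i$, then induction on $k$ gives the familiar inequality
\begin{equation}\label{chain}
d(z_0,z_k)\ge\sum_{i=1}^k\big(d(z_{i-1},z_i)-2K-2\delta\big).
\end{equation}

We use the upper half space model, with boundary $\R^{N-1}\cup\{\infty\}$. Let $\iota(z)=z/|z|^2$. Its derivative at $z$ is $|z|^{-2}S_z$, where $S_z$ is the reflection in $z^\perp$. If $g\in\Isom(\HN)$ does not fix $\infty$, then
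$$g(z)=g(\infty)+r(g)^2\mu(g)\,\iota\big(z-g^{-1}(\infty)\big),$$
where $r(g)>0$ and $\mu(g)$ is orthogonal with determinant $-1$. Thus $g$ is conjugate to
$$z\mapsto \bb(g)+\mu(g)\iota(z),\qquad\text{where}\quad \bb(g)=\frac{g(\infty)-g^{-1}(\infty)}{r(g)}.$$

\begin{lemma}\label{normal}
If $N$ is odd, $g(\infty)\ne\infty$ and $f$ is a unit vector fixed by $\mu(g)$, then
$$|\bb(g)|\le2\cosh(\ell(g)/2)\qquad\text{and}\qquad|\langle\bb(g),f\rangle|\le2\sinh(\ell(g)/2).$$
\end{lemma}

\begin{proof}
Since $N$ is odd, even an elliptic element fixes a boundary point. So $z\mapsto\bb(g)+\mu(g)\iota(z)$ has a fixed point $z$ at which the norm $|z|^{-2}$ of its derivative is $e^{-\ell(g)}$. Both inequalities follow from $\bb(g)=z-|z|^{-2}\mu(g)z$.
\end{proof}

Notice that $\mu(g)$ always has a fixed unit vector when $N$ is odd.

\subsection{Geometrically finite groups}
Let $A$ have blocking cusps. Choose an invariant family of open horoballs with disjoint closures, one at each parabolic fixed point. Take $o$ in the convex hull of the limit set and outside the horoballs, and let $\Theta=Ao$. (Changing $o$ in Theorem \ref{combination} only changes $D$.) Every point of the convex hull outside the horoballs is within a bounded distance of $\Theta$, and the translation lengths of loxodromic elements of $A$ have a lower bound $\epsilon_0>0$ (see Bowditch \cite{bowditch}).

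We say that $b\in A$ is {\em $C$-shallow} if $[o,bo]$ lies within $C$ of $\Theta$. Inverses of $C$-shallow elements are $C$-shallow, and a product of two is $(C+\delta)$-shallow. The next lemma is the geometric half of Minsky's argument in \cite{minsky}.

\begin{lemma}\label{shallow}
There exists $C$ such that a reduced word $b\in A$ is $C$-shallow unless it contains $c^{\pm2}$ for one of the blocking words $c$ which represent the cusps.
\end{lemma}

\begin{proof}
Approximate $[o,bo]$ by orbit points, replacing each excursion into a horoball by a segment of the axis, in the Cayley tree, of the stabilizer of that horoball. This gives an edge path from $1$ to $b$. If an excursion into a horoball $B$ is deep, then the corresponding segment is long. Geodesic segments and horoballs disjoint from $B$ have nearest point projections to $B$ of bounded diameter. So all other vertices of the path project close to the endpoints of the excursion. The middle of the long segment is therefore traversed only once, and survives in the reduced word.
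\end{proof}

We will also need the following result.

\medskip\noindent
{\bf Minimality Theorem:} (Guivarc'h--Raugi \cite{GR})
{\em A Zariski dense discrete subgroup of $\Isom(\HN)$ acts minimally on the space of positively oriented conformal frames of $\partial\HN$, taken up to scale, which are based at points of its limit set.}

\section{Syllables of separable words}\label{words}

Let $A$ have blocking cusps and rank at least two, and suppose that $w\in A*\langle t\rangle$ is not conjugate into $A$. For each $x\in AtA$ we have $A*\langle t\rangle=A*\langle x\rangle$, so $w$ is conjugate to a cyclically reduced word
$$x^{\varepsilon_1}b_1x^{\varepsilon_2}b_2\cdots x^{\varepsilon_k}b_k,\qquad \varepsilon_i=\pm1,\quad b_i\in A.$$
If $\varepsilon_i=-\varepsilon_{i+1}$, then $b_i\ne1$ and we call $b_i$ a {\em turning syllable}. If $\varepsilon_i=\varepsilon_{i+1}$, we call $b_i^{\varepsilon_i}$ a {\em through syllable}. Through syllables may be trivial.

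\begin{lemma}\label{syllables}
If $w$ is separable and not conjugate into $A$, then one may choose $x\in AtA$ so that
\begin{enumerate}
\item every syllable is $C$-shallow, where $C$ is given by Lemma \ref{shallow},
\item no turning syllable is parabolic, and
\item if $b$ and $b'$ are through syllables, then $b^{-1}b'$ is not parabolic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x$ to minimize the length of the cyclic word. If (1) fails, then some syllable contains the square of a blocking word, so the subgraph of ${\rm Wh}(w)$ spanned by the letters of $A$ is 2-connected. Let $U^\pm$ be the set of letters of $A$ adjacent to $x^{\pm1}$. Both sets are non-empty, because some syllable is non-trivial and $x$ and $x^{-1}$ have equal valence.

Suppose that $x$ is not adjacent to $x^{-1}$. By Whitehead's Lemma, $U^+$ or $U^-$ is a single letter $y$, and replacing $x$ by $xy^{-1}$ or $yx$, respectively, shortens the word. If $x$ is adjacent to $x^{-1}$, then Whitehead's Lemma forces $U^+=U^-=\{y\}$, and replacing $x$ by $yxy^{-1}$ shortens the word. This proves (1).

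Properties (2) and (3) hold for every choice of $x$. The substitution $x=\alpha x'\beta$, with $\alpha,\beta\in A$, conjugates the syllables occurring as $xbx^{-1}$ by $\beta$ and those occurring as $x^{-1}bx$ by $\alpha^{-1}$. It replaces a through syllable $b$ by $\beta b\alpha$.

If some turning syllable is parabolic, we may therefore assume that it is a non-trivial power $c^j$ of a blocking word. There is also a turning syllable of the opposite kind, which we may simultaneously assume to be cyclically reduced. Then ${\rm Wh}(w)$ contains ${\rm Wh}(c^j)$ with an edge subdivided by one of $x^{\pm1}$, and the other of these two vertices is adjacent to two distinct letters of $A$. So ${\rm Wh}(w)$ is 2-connected, which is impossible.

If (3) fails, we may assume that $b=1$ and $b'=c^j$. Then ${\rm Wh}(w)$ contains ${\rm Wh}(c^j)$ with an edge subdivided by both $x$ and $x^{-1}$, and we reach the same contradiction.
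\end{proof}

\section{The combination theorem}\label{comb}

We first show that a segment and its translate by a shallow loxodromic element can only run together near $\Theta$.

\begin{lemma}\label{overlap}
There exists $R_0$ such that if $u\in A$ is loxodromic and $(C+\delta)$-shallow, $z\in\HN$, and $p\in[o,z]$ satisfies $d(p,\Theta)\ge R_0$, then
$$d(p,u[o,z])>70\delta.$$
\end{lemma}

\begin{proof}
Let $\pi$ be the projection to the axis of $u$. There is a constant $r_0$, depending only on $\epsilon_0$, such that a segment whose endpoints project at least $\epsilon_0$ apart passes within $r_0$ of both projections. Applying this to $[o,uo]$, we see that the axis and $[o,\pi(o)]$ lie within a bounded distance of $\Theta$. Hence a point of $[o,z]$ which is far from $\Theta$ is far from the axis and lies within $2\delta$ of $[\pi(z),z]$.

Suppose that $p'\in[o,z]$ and $d(p,up')\le70\delta$. If $R_0$ is large, the last observation applies to both $p$ and $p'$. We obtain points of $[\pi(z),z]$ and $u[\pi(z),z]$ which are at most $74\delta$ apart and more than $74\delta+r_0$ from the axis. Their projections are at least $\epsilon_0$ apart, which contradicts the choice of $r_0$.
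\end{proof}

Set $R=R_0+C+100\delta$ and $D=2R+100\delta$. Assume that $v$ satisfies (\ref{hyp}) and let $A*\langle t\rangle$ act on $\HN$ by the resulting representation $\rho$. Since $AvA$ is invariant under multiplication by $A$ on either side, every $y\in AvA$ satisfies
\begin{equation}\label{hyp2}
d(\Theta,y\Theta)\ge D\qquad\text{and}\qquad d(z,y^kz)\ge D\quad(z\in\Theta,\ k\ne0).
\end{equation}

\begin{prop}\label{long}
If $w$ is separable, is not conjugate into $A$ and has exponent sum zero in $t$, then $\ell(\rho(w))\ge1$.
\end{prop}

\begin{proof}
Choose $x$ as in Lemma \ref{syllables}. Let $p$ and $q$ be the first points of $[o,xo]$ and $[o,x^{-1}o]$ at distance $R$ from $\Theta$. There are two cases.

In the first case, every through syllable $b$ satisfies
\begin{equation}\label{through}
d(bp,[o,x^{-1}o])>2E+10\delta\qquad\text{and}\qquad d(q,b[o,xo])>2E+10\delta
\end{equation}
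with $E=0$. We then say that no syllable is exceptional.

Otherwise, after exchanging the roles of $x$ and $x^{-1}$ if necessary, there is a through syllable $b_0$ with $d(b_0p,[o,x^{-1}o])\le10\delta$. In this second case we redefine $q$ to be a point of $[o,x^{-1}o]$ within $10\delta$ of $b_0p$, we set $E=22\delta$, and we call the through syllables equal to $b_0$ {\em exceptional}. If $b$ is any other through syllable, then $b_0b^{-1}$ and $b_0^{-1}b$ are loxodromic and $(C+\delta)$-shallow. Lemma \ref{overlap}, applied to them at $q$ and $p$ respectively, shows that $b$ satisfies (\ref{through}).

In both cases, Lemma \ref{overlap} shows that every turning syllable $b$ satisfies
\begin{equation}\label{turning}
d(p,b^{\pm1}[o,xo])>2E+10\delta\quad\text{and}\quad d(q,b^{\pm1}[o,x^{-1}o])>2E+10\delta.
\end{equation}

Since the exponent sum is zero, there is a turning syllable. The non-exceptional syllables therefore cut the cyclic word into blocks $Y^{\pm1}$, where $Y=x$ or $Y=(xb_0)^{k-1}x$ with $k\ge2$. We claim that
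\begin{equation}\label{block}
(o|Yq)_p\le E,\qquad (p|Yo)_{Yq}\le E,\qquad d(p,Yq)\ge90\delta.
\end{equation}
The segment $[o,p]$ lies within $R$ of $\Theta$, while $xq$ lies within $R+10\delta$ of $x\Theta$. By (\ref{hyp2}), the points $o,p,xq,xo$ occur in this order on $[o,xo]$ and $d(p,xq)\ge90\delta$. This proves the claim for $Y=x$.

For a longer block, let $y=xb_0$, so that $Y=y^kb_0^{-1}$ and $d(Yq,y^kp)\le10\delta$. The point $yp$ is within $10\delta$ of $xq$, so $(o|yp)_p\le10\delta$. The segment $[b_0^{-1}o,y^{-1}p]$ contains $b_0^{-1}q$, so $(b_0^{-1}o|y^{-1}p)_p\le10\delta$. Since $b_0$ is shallow, $(o|b_0^{-1}o)_p\ge R-C-\delta$. It follows that
$$(o'|y^{\pm1}p)_p\le11\delta\qquad\text{for } o'\in\{o,b_0^{-1}o\}.$$
Write $|g|=d(p,gp)$. By (\ref{hyp2}), $|y^i|\ge100\delta$ for all $i\ne0$. The four point condition for $p,yp,y^{i+1}p,y^ip$ gives
$$|y^{i+1}|+|y^{i-1}|\le2\max\{|y|,|y^i|\}+2\delta.$$
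So one of the two products $(y^{\pm1}p|y^ip)_p$ exceeds $49\delta$. Therefore $(o'|y^ip)_p\le12\delta$ for all $i\ne0$. Taking $(o',i)=(o,k)$ and $(o',i)=(b_0^{-1}o,-k)$ yields (\ref{block}).

Now consider the broken geodesic in $\HN$ traced out by the powers of the cyclic word, with one side for each block and one for each non-exceptional syllable. On the side $g[o,Yo]$ of a block we associate the {\em marked point} $gp$ to the endpoint $go$ and the marked point $gYq$ to the endpoint $gYo$. The marked points form a periodic sequence $\{z_i\}$.

Let $z_i$ and $z_{i+1}$ be associated to the endpoints $o_i$ and $o_{i+1}$ of the side of a syllable. By (\ref{through}) or (\ref{turning}), and because the syllable is shallow, $z_i$ is more than $2E+10\delta$ from both $[o_{i+1},z_{i+1}]$ and $[o_i,o_{i+1}]$. Hence $(o_i|z_{i+1})_{z_i}>2E+8\delta$. On the other hand, (\ref{block}) gives $(z_{i-1}|o_i)_{z_i}\le E$. So $(z_{i-1}|z_{i+1})_{z_i}\le E+\delta$, and the same bound holds at $z_{i+1}$. Consecutive marked points are more than $2E+10\delta$ apart, so (\ref{chain}) shows that $\ell(\rho(w))\ge1$.
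\end{proof}

\begin{proof}[Proof of Theorem \ref{combination}]
Let $B$ be a proper free factor. Since $A*\langle t\rangle$ has rank at least three, we may enlarge $B$ and assume that it is non-abelian. The intersection of $B$ with a conjugate $A'$ of $A$ is a free factor of $A'$. If it contains a parabolic element, then it is all of $A'$ by Whitehead's Lemma, so $B=A'$ and there is nothing to prove.

Otherwise, Proposition \ref{long} implies that $\ell(\rho(w))\ge\min\{1,\epsilon_0\}$ for every non-trivial $w\in[B,B]$. Suppose that $g_i\in B$ and $\rho(g_i)\to1$. For each generator $b$ of $B$ we have $\rho([g_i,b])\to1$, so $[g_i,b]=1$ for large $i$. Since $B$ has trivial center, $g_i=1$ for large $i$. Thus $\rho|_B$ is discrete and faithful.
\end{proof}

\section{The existence of Zariski dense groups with blocking cusps}\label{existence}

From here through section \ref{proof}, $N\ge5$ is odd, $n\ge3$ and $G=\Isom(\HN)$. In this section we prove:

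\begin{prop}\label{group}
There is a Zariski dense free subgroup $A\subset G$ of rank $n-1$ with blocking cusps and critical exponent less than $2$. It has exactly two conjugacy classes of maximal parabolic subgroups, and each parabolic element has a non-trivial unipotent power.
\end{prop}

We begin in dimension three. Let $A$ be the abstract free group on $a_1,\ldots,a_{n-1}$.

\begin{lemma}\label{kleinian}
There are blocking words $c_0$ and $c_1$, homologous to $a_1$ and $a_2$, and a faithful, geometrically finite representation $\rho_K:A\to\PSL(2,\C)$ whose maximal parabolic subgroups are the conjugates of $\langle c_0\rangle$ and $\langle c_1\rangle$.
\end{lemma}

\begin{proof}
Let $H$ be the orientable interval bundle over a disk with $n-1$ twisted bands, attached one after another. It is a handlebody with meridian disks dual to the $a_i$. Cutting $\partial H$ along the meridians gives a planar surface $Q$ with one boundary component for each letter. The boundary of the zero section is a simple closed curve on $\partial H$ which spells $a_1^2\cdots a_{n-1}^2$, and its arcs in $Q$ join all the components of $\partial Q$ in a single cycle.

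This curve has a neighborhood $U$ in the space of projective measured laminations in which every simple closed curve contains arcs parallel to all these arcs. Such a curve contains no essential arc of $Q$ with both ends on one boundary component, since that arc would separate the remaining components. So it spells a cyclically reduced word, and this word is blocking.

The Torelli group of $\partial H$ is normal and contains pseudo-Anosov elements (Thurston \cite{thurston}), so it contains one whose attracting lamination lies in $U$. Apply a high power of it to two disjoint simple closed curves representing $a_1$ and $a_2$, and let $c_0$ and $c_1$ be the resulting curves. Their homology classes show that neither is a proper power and that they have no conjugate non-trivial powers. So annular neighborhoods of $c_0$ and $c_1$ make $H$ a pared manifold, and Thurston's Hyperbolization Theorem (see Morgan \cite{morgan}) provides $\rho_K$.
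\end{proof}

We need a quantitative form of the stability of geometrical finiteness under type-preserving deformations (compare Zhu--Zimmer \cite{ZZ}).

\begin{lemma}\label{stable}
Let $\rho_0:A\to G$ be faithful and geometrically finite, with the same parabolic elements as $\rho_K$, and let $\theta<1$. Suppose that $\rho$ is sufficiently close to $\rho_0$ and that $\rho(c_i)=h_i\rho_0(c_i)h_i^{-1}$ with $h_0$ and $h_1$ sufficiently close to the identity. Then there exists $C'$ such that
$$d(o,\rho(\gamma)o)\ge\theta\, d(o,\rho_0(\gamma)o)-C'\qquad\text{for all }\gamma\in A.$$
Moreover, $\rho$ is faithful and geometrically finite, with the same parabolic elements as $\rho_0$.
\end{lemma}

\begin{proof}
Fix a large number $J$. Subdivide $[o,\rho_0(\gamma)o]$ by repeatedly advancing a distance $J$ and then, if we are inside a horoball, continuing to the exit. Replacing the division points by nearby orbit points, we write $\gamma=g_1\cdots g_kg'$. Here each $g_l$ has the form $ac_i^ja'$, and $a$, $a'$ and $g'$ lie in a finite set depending on $J$. The broken geodesic with vertices $\rho_0(g_1\cdots g_l)o$ has sides of length at least $J-C_1$ and angles at least $1/C_1$, where $C_1$ does not depend on $J$.

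By assumption, $\rho(g_l)=h\rho_0(g_l)h'$, where $h$ and $h'$ are close to the identity uniformly in $j$. So passing from $\rho_0$ to $\rho$ changes the side lengths by at most $1$ and leaves the angles larger than $1/(2C_1)$. If $J$ was chosen large enough, (\ref{chain}) gives the stated inequality. In particular, $\rho$ is discrete and faithful and has no new parabolic elements.

The new broken geodesics are uniform quasi-geodesics. Hence the convex hull for $\rho$ lies within a bounded distance of the union of the translates of the segments $[o,\rho(c_i)^jo]$. A point near such a segment, but far from the orbit, lies in the thin part. So the thick part of the convex core is compact and $\rho$ is geometrically finite \cite{bowditch}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
Write $\R^{N,1}=\R^{3,1}\oplus\R^{N-3}$ and let $T$ be a maximal torus of $\SO(N-3)$. Choose $\chi:A\to T$ so that each $\chi(c_i)$ has finite order and $N-3$ distinct non-real eigenvalues. Let $\rho_0=\rho_K\oplus\chi$.

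If $g$ is near $\rho_0(c_i)$, then $\R^{N,1}$ splits orthogonally into a $g$-invariant subspace of signature $(3,1)$ and $(N-3)/2$ invariant planes. Let $\Phi(g)\in\C\times\R^{(N-3)/2}$ record the squared trace of the first block, viewed in $\PSL(2,\C)$, and the rotation angles of the others. If $\Phi(g)=\Phi(\rho_0(c_i))$, then $g$ is conjugate to $\rho_0(c_i)$ by an element close to the identity.

The differentials of the squared traces of $c_0$ and $c_1$ are independent at $\rho_K$. Indeed, the Zariski tangent space to the set of characters for which both are parabolic has the dimension of the Teichm\"uller space of the conformal boundary, and so has complex codimension two (see Kapovich \cite[Theorem 8.44]{kapovich}). The angles may be varied freely by changing $\chi$. Therefore
$$W=\{\rho\ :\ \Phi(\rho(c_i))=\Phi(\rho_0(c_i))\text{ for } i=0,1\}$$
is, near $\rho_0$, a submanifold of $\Hom(A,G)$ of codimension $N+1$.

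The group $\rho_K(A)$ preserves no plane in $\mathbb{H}^3$, since the cusps of a surface with two cusps are primitive. So the $\rho_0$-invariant subspaces of $\R^{N,1}$ are sums of the blocks above. If $\rho$ is near $\rho_0$, any proper non-zero $\rho$-invariant subspace is near one of these. It is thus non-degenerate and has dimension $d$ with $2\le d\le N-1$. The representations which preserve such a subspace form a set of codimension at least
$$(n-2)\,d\,(N+1-d)\ge2N-2>N+1.$$
So $W$ contains representations $\rho$, arbitrarily close to $\rho_0$, which are irreducible on $\R^{N,1}$. These are Zariski dense (see Chen--Greenberg \cite{CG}).

The critical exponent of $\rho_K(A)$, and hence of $\rho_0(A)$, is less than $2$ (Sullivan \cite{sullivan}, Tukia \cite{tukia}). Lemma \ref{stable}, with $\theta$ close to $1$, shows that $\rho(A)$ has all the desired properties.
\end{proof}

\section{A pair of geodesics}\label{geodesics}

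Fix $A$ as in Proposition \ref{group} and let $D$ be the constant given by Theorem \ref{combination}. Let $M=\SO(N-1)$ and fix a unit vector $\ee\in\R^{N-1}$.

\subsection{Coordinates}
For $s\ge0$, let $c_s$ be $c_0$ or $c_1$ according to the parity of $s$, and let $p_s$ be its fixed point. Choose $q\ge1$ so that $u_s=c_s^q$ is unipotent. The {\em $s$-coordinates}, which also depend only on the parity of $s$, are oriented upper half space coordinates in which
$$p_s=\infty,\qquad u_s(z)=z+\ee,\qquad c_s(z)=\kappa_s z+\ee/q,$$
where $\kappa_s\in M$ fixes $\ee$ and $\kappa_s^q=1$. We may assume that the horoball $B_s$ at $p_s$ consists of the points of height greater than a constant $h$. In these coordinates $\Theta$ lies within a bounded Euclidean distance of $\R\ee$.

For $\beta\in A$, let $\hat\beta$ be the map $\beta^{-1}$, written from the $s$-coordinates to the $(s+1)$-coordinates. It does not fix $\infty$. Set
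$$\lambda_s(\beta)=d(B_s,\beta B_{s+1})=2\log\big(h/r(\hat\beta)\big),\qquad\mu_s(\beta)=\mu(\hat\beta),\qquad\lambda=d(B_0,B_1).$$
The first two quantities depend only on the double coset $\langle u_s\rangle\beta\langle u_{s+1}\rangle$, and only finitely many double cosets have $\lambda_s$ below a given bound. The matrix $\mu_s(\beta)$ describes the image under $\beta^{-1}$ of a fixed frame at $p_s$. By the Minimality Theorem,
\begin{equation}\label{dense}
\{\mu_s(\beta):\lambda_s(\beta)\ge\lambda+2\}\text{ is dense in }{\rm O}(N-1)-M.
\end{equation}

\subsection{The itineraries}
Fix a large number $L_0>D$, to be specified in section \ref{proof}. We will choose integers $j_0=0,j_1,j_2,\ldots$ and elements $\beta_0,\beta_1,\ldots$ of $A$, and set
$$\gamma_0=\gamma_0'=1,\qquad\gamma_{s+1}=\gamma_su_s^{j_s},\qquad\gamma'_{s+1}=\gamma'_su_s^{j_s}\beta_s.$$
For $s\ge1$, our choices will make $\alpha_s=\gamma_s^{-1}p_0$ a finite point in the $s$-coordinates. Write the derivative of $\gamma_s^{-1}$ at $p_0$, from the chart $\iota$ of the $0$-coordinates to the $s$-coordinates, as $d_sk_s$ with $d_s>0$ and $k_s$ orthogonal. Define $\alpha'_s$, $d'_s$ and $k'_s$ from $\gamma'_s$ in the same way, and let
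$$L_s=L_0+\log(d_s/d'_s).$$

Once $L_s$ is known, let $\mathcal B_s$ be a set of representatives for the finitely many double cosets with
$$\lambda+2\le\lambda_s(\beta)\le L_s/10.$$
We take $L_0$ so large that this set is non-empty whenever $L_s\ge L_0$. Let $K_s$ be a closed Euclidean ball in the $s$-coordinates whose interior contains $\beta p_{s+1}$ for all $\beta\in\mathcal B_s\cup\{1\}$.

Choose any $\beta_0\in\mathcal B_0$, so that $L_1=L_0+\lambda_0(\beta_0)-\lambda$. At stage $s\ge1$ we first choose $j_s$, very large in terms of all earlier choices, and then choose $\beta_s\in\mathcal B_s$. Differentiating $\hat\beta_s$ at $\alpha'_s-j_s\ee$, we find that, as $j_s\to\infty$,
\begin{equation}\label{recursion}
L_{s+1}=L_s+\lambda_s(\beta_s)-\lambda+o(1),\qquad k'_{s+1}=\mu_s(\beta_s)S_\ee k'_s+o(1).
\end{equation}
We require the errors to be less than $2^{-s}$ for every $\beta_s\in\mathcal B_s$. In particular, $L_s\ge L_0+s$.

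Fix a dense sequence $\{(m_s,\nu_s)\}$ in $M\times M$, and choose $\beta_s\in\mathcal B_s$ to minimize the distance from $k'_{s+1}m_sk_{s+1}^{-1}$ to $\nu_s$. Since $k_{s+1}$ does not depend on $\beta_s$ and $L_s\to\infty$, it follows from (\ref{dense}) and (\ref{recursion}) that this distance tends to zero. Therefore, for each $m\in M$,
\begin{equation}\label{frames}
\text{every element of $M$ is a limit point of the sequence }\{k'_smk_s^{-1}\}.
\end{equation}

As $j_s\to\infty$, the ball $u_s^{j_s}K_s$ converges to $p_s$. So we may require that the balls $\gamma_su_s^{j_s}K_s$ form a nested sequence, and likewise the balls $\gamma'_su_s^{j_s}K_s$. Let $\xi$ and $\xi'$ lie in the respective intersections. In the $0$-coordinates, consider the geodesics
$$\eta(\tau)=(\xi,e^{-\tau}),\qquad\eta'(\tau)=(\xi',e^{L_0-\tau}).$$
We may assume that the balls shrink to points, so both geodesics lie in the convex hull. All limits as $j_s\to\infty$ below are uniform over
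\begin{equation}\label{future}
\xi\in\gamma_su_s^{j_s}K_s,\qquad\xi'\in\gamma'_su_s^{j_s}K_s,
\end{equation}
so the conditions which they impose on $j_s$ do not involve later choices.

\begin{lemma}\label{times}
If each $j_s$ is sufficiently large, then $\eta$ lies in $\gamma_sB_s$ during an interval $(T_s,U_s)$ and $\eta'$ lies in $\gamma'_sB_s$ during an interval $(T'_s,U'_s)$, where $T_0=T'_0=-\infty$ and $U_s-T_s\ge10L_s$. Up to errors of at most $1$,
\begin{align*}
U'_s-U_s&=L_s,& T'_{s+1}-T_{s+1}&=L_{s+1},\\
T_{s+1}-U_s&=\lambda,& T'_{s+1}-U'_s&=\lambda_s(\beta_s).
\end{align*}
\end{lemma}

\begin{proof}
Clearly $U'_0-U_0=L_0$. For $s\ge1$, the horoball $\gamma_sB_s$ has Euclidean diameter $d_s/h$ in the $0$-coordinates, and $\xi\to\gamma_sp_s$ as $j_s\to\infty$. So $T_s\to\log(h/d_s)$, and similarly $T'_s\to L_0+\log(h/d'_s)$.

In the $s$-coordinates, $\gamma_s^{-1}\eta$ runs from $\alpha_s$ to a point of $K_s+j_s\ee$. Hence $U_s-T_s=2\log(j_s/h)+o(1)$, and the same holds for $U'_s-T'_s$.

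Finally, if $j_s$ and $j_{s+1}$ are large, then $(\gamma'_su_s^{j_s})^{-1}\eta'$ is close to the geodesic from $p_s$ to $\beta_sp_{s+1}$, which contains the common perpendicular of $B_s$ and $\beta_sB_{s+1}$. (When $s=0$ the initial point is exactly $p_0$.) This gives the last estimate, and the estimate for $T_{s+1}-U_s$ is obtained in the same way.
\end{proof}

\section{A random generator}\label{random}

Choose $(\sigma,m)\in[0,1]\times M$ at random, with respect to the product of Lebesgue and Haar measure. In the $0$-coordinates, let
$$v(z)=\xi'+e^{L_0+\sigma}m(z-\xi).$$
An isometry $x$ is {\em good} if $d(z,x^kz)\ge D$ for all $z\in\Theta$ and all $k\ge1$. This property is invariant under conjugation by $A$, and it holds if $\ell(x)\ge D$. To establish (\ref{hyp}) it suffices to show that $\gamma v$ is good for every $\gamma\in A$.

The {\em $s$-th family} is the set
$$\mathcal F_s=\gamma_s\langle c_s\rangle(\gamma'_s)^{-1}$$
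of elements of $A$ which carry $\gamma'_sB_s$ to $\gamma_sB_s$. If $\gamma\in\mathcal F_0$, then $\ell(\gamma v)=L_0+\sigma$, so $\gamma v$ is good.

\subsection{Elements of the families}

\begin{lemma}\label{families}
Let $s\ge1$. If $j_s$ is sufficiently large, then the following hold for all $\xi$ and $\xi'$ satisfying (\ref{future}).
\begin{enumerate}
\item For every $(\sigma,m)$, the group $\langle A,v\rangle$ is not discrete.
\item For every $(\sigma,m)$ and every $b\in\R$, there exists $\gamma\in\mathcal F_s$ such that $\gamma v$ is conjugate in $G$ to a map $z\mapsto\bb+\nu\iota(z)$ with
$$|\bb-b\ee|+\|\nu-k'_smk_s^{-1}S_\ee\|\le C_0e^{-L_s/2},$$
where $C_0$ depends only on $N$.
\item With probability at least $1-2^{-s-2}$, every $\gamma v$ with $\gamma\in\mathcal F_s$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $j=j_s$, $\kappa=\kappa_s$, $L=L_s+\sigma$ and $\omega=k'_smk_s^{-1}$. The elements in question are conjugate, by $\gamma_s$, to the elements $c_s^ix_s$, where $x_s=(\gamma'_s)^{-1}v\gamma_s$ and $i\in\Z$. We work in the $s$-coordinates rescaled by $1/j$. If $i\equiv l\pmod q$, then
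$$c_s^ix_s=\kappa^lx_s+y\ee,\qquad\text{where } y=\frac{i}{qj}.$$

The map $x_s$ takes $\alpha_s/j$ to $\alpha'_s/j$ with derivative $e^{-L}\omega$. It takes one point of $\ee+K_s/j$ to another, and these two points do not depend on $(\sigma,m)$. A M\"obius transformation is determined by such data and depends smoothly on them. So, as $j\to\infty$, $x_s$ converges to the loxodromic element $g$ which fixes $0$ and $\ee$ and has derivative $e^{-L}\omega$ at $0$. The convergence is $C^1$ in $(\sigma,m)$. If $a=g^{-1}(\infty)$, then
\begin{equation}\label{gdata}
\begin{gathered}
g(\infty)=O(e^{-L}),\qquad a=\ee+O(e^{-L}),\\
r(g)=|a|e^{-L/2},\qquad\mu(g)=\omega S_a,
\end{gathered}
\end{equation}
where the second line comes from differentiating at $0$.

The parabolic elements $u_s$ and $x_su_sx_s^{-1}$ have distinct fixed points and converge to the identity, so (1) follows from the Margulis Lemma. The elements $u_s^ix_s$ all have the same matrix $\mu$, and the vectors $\bb(u_s^ix_s)$ form an arithmetic progression in the direction $\ee$ whose step tends to zero. By (\ref{gdata}), this progression lies within $O(e^{-L/2})$ of $\R\ee$. This proves (2).

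\medskip
We now turn to (3). For $0\le l<q$, let $g_l=\kappa^lg$. It has the same form as $g$, with $\omega$ replaced by $\omega_l=\kappa^l\omega$, and $\omega_l$ is Haar distributed. The axis of $g_l$ is the semicircle over $[0,\ee]$. Its two points at distance $L/2$ from the top have equal height and differ by $y_*\ee$, where
$$y_*=\tanh(L/2).$$
So $g_l+y_*\ee$ fixes one of these points and is elliptic. We claim that for almost every $(\sigma,m)$ and every $l$,
\begin{enumerate}
\item[(a)] $\omega_l\ee\ne\pm\ee$,
\item[(b)] the fixed space of $\mu(g_l)$ is a line which is not orthogonal to $\ee$, and
\item[(c)] all non-zero powers of $g_l+y_*\ee$ have the same fixed set, a single geodesic.
\end{enumerate}
Condition (a) is clear. Condition (b) says that $\langle{\rm adj}(\mu(g_l)-I)\ee,\ee\rangle\ne0$. This function is analytic in $\omega_l$, and it is non-zero at $\omega_l=-I$, where $\mu(g_l)=-S_\ee$.

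For (c), notice that as $\omega_l$ varies, the derivative of $g_l+y_*\ee$ at its fixed point ranges over all rotations of $\R^N$ which take one given unit vector to another. These vectors are the tangents to the semicircle at our two points, and make an angle $\varphi$ with $0<\varphi<\pi$. Take a rotation whose $(N-1)/2$ angles are irrational multiples of $\pi$, one of them in $(\varphi,\pi)$. It turns some unit vector by exactly $\varphi$, so one of its conjugates occurs. Each non-zero power of this rotation fixes only a line. Analyticity, applied to one power at a time, gives (c).

Suppose that (b) holds and $j$ is large. Let $f$ be a unit vector fixed by $\kappa^l\mu(x_s)$. Lemma \ref{normal} gives
\begin{equation}\label{offset}
2\sinh\frac{\ell(\kappa^lx_s+y\ee)}{2}\ge\frac{|\langle\ee,f\rangle|}{r(x_s)}\,|y-y_l|,
\end{equation}
where
$$y_l=\frac{\langle x_s^{-1}(\infty)-\kappa^lx_s(\infty),f\rangle}{\langle\ee,f\rangle}.$$
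The same inequality holds with $g$ in place of $x_s$. In that case the value of $y_l$ must be $y_*$, and so $g_l+y\ee$ is loxodromic for all $y\ne y_*$.

Thus $y_l\to\tanh(L/2)$ as $j\to\infty$, locally in $C^1$ on the open set where (b) holds. The limit has non-zero derivative in $\sigma$, so $jy_l$ becomes uniformly distributed modulo $1$. Fix $\theta>0$ with $2q\theta<2^{-s-3}$. For large $j$, with probability at least $1-2^{-s-3}$, we have
\begin{equation}\label{gap}
\Big|\frac{i}{qj}-y_l\Big|\ge\frac{\theta}{j}\qquad\text{for all $l$ and all } i\equiv l\pmod q.
\end{equation}
It therefore suffices to prove the following statement. If $(\sigma,m)$ satisfies (a), (b) and (c), then for all sufficiently large $j$, and all $\xi$ and $\xi'$, the condition (\ref{gap}) implies that every $c_s^ix_s$ is good.

If not, there is a sequence with $j\to\infty$ along which (\ref{gap}) holds and
$$d(z,x^kz)<D,\qquad x=\kappa^lx_s+y\ee,\qquad z\in\Theta,\qquad k\ge1.$$
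Since $\ell(x)<D$, Lemma \ref{normal} shows that $y$ is bounded. The point $z$ lies within Euclidean distance $O(1/j)$ of $\R\ee$. Passing to a subsequence, we assume that $l$ is constant, that $x$ converges to $x_\infty=g_l+y_\infty\ee$, and that $z$ converges to a point of the circle $\Gamma=\R\ee\cup\{\infty\}$.

No non-zero power of $x_\infty$ fixes a point of $\Gamma$. Indeed, such a point $\zeta$ would be fixed by $x_\infty$ itself, either because $x_\infty$ is loxodromic or by (c). Then $\zeta\in\Gamma\cap g_l^{-1}\Gamma$, and this intersection is $\{0,\ee\}$ by (a). So $y_\infty=0$ and $\ell(x_\infty)=L>D$, which is impossible.

It follows that $k\to\infty$, since otherwise a power of $x_\infty$ would fix the limit of $z$. It also follows that the fixed points of $x$ stay in a compact subset of $\R^{N-1}-\R\ee$. By (\ref{offset}) and (\ref{gap}), $x$ is loxodromic and $j\ell(x)$ is bounded away from zero. The distance $\Delta$ from $z$ to the axis of $x$ is at least $\log j-O(1)$. Hence
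$$\sinh\frac{d(z,x^kz)}{2}\ge\cosh\Delta\,\sinh\frac{k\ell(x)}{2}\longrightarrow\infty.$$
This contradiction completes the proof of (3).
\end{proof}

\subsection{The remaining elements}
In this subsection, the constants implicit in $\lesssim$, $\asymp$ and $O(1)$ depend only on $A$, $D$ and our fixed coordinates and horoballs. They do not depend on $L_0$ or on the itineraries. Let ${\rm dep}(y)$ denote the distance from $y$ to the complement of the union of the horoballs.

\begin{lemma}\label{poincare}
If $y$ and $z$ lie in the convex hull, then
$$\sum_\gamma e^{-2d(y,\gamma z)}\lesssim e^{-{\rm dep}(y)-{\rm dep}(z)},$$
where $\gamma$ runs over the elements of $A$ for which $y$ and $\gamma z$ do not lie in a common horoball.
\end{lemma}

\begin{proof}
If $y$ lies in the horoball $gB_s$, let $O_y=g\langle c_s\rangle o$. If it lies in no horoball, let $O_y$ consist of one nearest point of $\Theta$. In the first case, with $H=e^{{\rm dep}(y)}$, the distance formula in the upper half space gives
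$$\sum_{y'\in O_y}e^{-2d(y,y')}\lesssim\sum_{i\in\Z}\frac{H^2}{(H^2+i^2)^2}\lesssim e^{-{\rm dep}(y)}.$$
The same bound is trivial in the second case. For each $\gamma$ in the sum, $[y,\gamma z]$ passes within a bounded distance of some $y'\in O_y$ and then of $\gamma z'$ for some $z'\in O_z$. So our sum is at most a constant times
$$\sum_{y'\in O_y}\sum_{z'\in O_z}e^{-2d(y,y')}e^{-2d(z,z')}\sum_{\gamma\in A}e^{-2d(y',\gamma z')}.$$
The inner sum does not depend on $y'$ or $z'$, and it is finite because the critical exponent is less than $2$.
\end{proof}

\begin{lemma}\label{bulk}
Assume the conclusions of Lemma \ref{times}. The probability that $\ell(\gamma v)<D$ for some $\gamma\in A$ which belongs to no family is $\lesssim e^{-L_0/2}$.
\end{lemma}

\begin{proof}
Such a $\gamma$ does not fix $p_0$. In the $0$-coordinates, set
$$r=r(\gamma)e^{-L_0/2},\qquad a=|\gamma(\infty)-\xi|,\qquad a'=e^{-L_0}|\gamma^{-1}(\infty)-\xi'|,$$
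and let $\bar r=\max\{r,a,a'\}$. Since $r(\gamma v)\asymp r$, Lemma \ref{normal} shows that $\ell(\gamma v)<D$ implies
$$|\gamma(\infty)-v^{-1}\gamma^{-1}(\infty)|\lesssim r.$$
Unless $\bar r\lesssim r$, this forces $a'\asymp\bar r$. The random point $v^{-1}\gamma^{-1}(\infty)$ is spread over a shell of radius $\asymp a'$ about $\xi$, with density $\lesssim(a')^{1-N}$. So in all cases the probability that $\ell(\gamma v)<D$ is $\lesssim(r/\bar r)^{N-1}$.

Choose $\tau\in\Z$ with $e^{-\tau}\asymp\bar r$. The isometry $\gamma$ takes the point $(\gamma^{-1}(\infty),e^{L_0}r)$ to $(\gamma(\infty),r)$. These points lie within $\log(\bar r/r)+O(1)$ of $\eta'(\tau)$ and $\eta(\tau)$ respectively. Thus
$$d(\eta(\tau),\gamma\eta'(\tau))\le2\log(\bar r/r)+O(1).$$
Since $N-1\ge4$, the probability in the statement is $\lesssim\sum_{\tau\in\Z}\Sigma(\tau)$, where
$$\Sigma(\tau)=\sum_{\gamma\notin\bigcup\mathcal F_s}e^{-2d(\eta(\tau),\gamma\eta'(\tau))}.$$

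A geodesic which lies in a horoball during $(T,U)$ has depth at least $\min\{\tau-T,U-\tau\}-1$ at time $\tau$. We combine this fact with Lemmas \ref{times} and \ref{poincare}.

If $T'_s<\tau<U_s$, then both geodesics lie in their $s$-th horoballs, and the elements excluded in Lemma \ref{poincare} are exactly those of $\mathcal F_s$. Therefore
$$\Sigma(\tau)\lesssim e^{-L_s-\min\{\tau-T'_s,\,U_s-\tau\}}.$$
If $T_{s+1}<\tau<U'_s$, then the geodesics lie in horoballs which are inequivalent under $A$, and their depths add up to at least $L_s-O(1)$. So $\Sigma(\tau)\lesssim e^{-L_s}$. Finally, if $\tau$ lies in $[U_s,T_{s+1}]$ or $[U'_s,T'_{s+1}]$, then one of the two points is within $L_s/10+O(1)$ of $\Theta$ and the other has depth at least $L_s-O(1)$. Replacing the first by a point of $\Theta$, we get $\Sigma(\tau)\lesssim e^{L_s/5-L_s}$.

The interval $[U_s,T'_{s+1}]$ has length at most $2L_s$, and $L_s\ge L_0+s$. Hence
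$$\sum_{\tau\in\Z}\Sigma(\tau)\lesssim\sum_{s\ge0}L_se^{-4L_s/5}\lesssim e^{-L_0/2}.\qedhere$$
\end{proof}

\section{Proof of Main Theorem}\label{proof}

We now assemble the pieces.

\medskip\noindent
{\bf Theorem \ref{main}.} {\em If $n\ge 3$ and $N\ge 5$ is odd, then there is a representation $\rho:F_n\to\Isom(\HN)$ such that $\rho(P_n)$ is dense in $\Isom(\HN)$ and the restriction of $\rho$ to every proper free factor is discrete and faithful. In particular, $\rho$ is not redundant.}

\begin{proof}
Choose $L_0$ so large that the probability in Lemma \ref{bulk} is less than $1/2$. Carry out the construction of section \ref{geodesics}, taking each $j_s$ large enough for Lemmas \ref{times} and \ref{families}. The probability that some $\gamma v$ fails to be good is at most
$$\frac12+\sum_{s\ge1}2^{-s-2}=\frac34.$$
Fix $(\sigma,m)$ so that every $\gamma v$ is good. Identify $F_n$ with $A*\langle t\rangle$ and let $\rho$ be the identity on $A$ and take $t$ to $v$. Theorem \ref{combination} implies that $\rho$ is discrete and faithful on every proper free factor.

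The group $\rho(F_n)$ is Zariski dense, and it is not discrete by Lemma \ref{families}(1). So the Lie algebra of its closure is a non-zero ideal, and $\rho(F_n)$ is dense in $G$. Since $P_n$ is invariant under conjugation, the closure $Z$ of $\rho(P_n)$ is invariant under conjugation by all of $G$.

Each $\gamma t$, with $\gamma\in A$, is primitive. Lemma \ref{families}(2) and (\ref{frames}) therefore show that $Z$ contains every map
$$z\mapsto b\ee+\omega S_\ee\iota(z),\qquad b\in\R,\quad\omega\in M.$$
Every element of $G$ which does not fix $\infty$ is conjugate to one of these maps. Hence $Z=G$.
\end{proof}

\noindent
{\bf Remark:} Lemma \ref{bulk} requires the critical exponent of $A$ to be less than $(N-1)/2$. When $N=3$ this would mean a critical exponent less than one, which our construction cannot provide. The second cusp is used in the same lemma, to keep the two geodesics apart while one is descending and the other is climbing.

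\section{Groups with a compact Cartan subgroup}\label{cartan}

We finish with the positive result.

\medskip\noindent
{\bf Proposition \ref{positive}.} {\em Let $G$ be a connected, non-compact, simple Lie group with trivial center which has a compact Cartan subgroup, and let $n\ge3$. If $\rho\in\Hom(F_n,G)$ and $\rho(P_n)$ is dense in $G$, then $\rho$ is redundant.}

\begin{proof}
Let $T$ be a compact Cartan subgroup, fixing a point $o$ of the symmetric space $X$ of $G$. The conjugates of regular elements of $T$ form a non-empty open set. The eigenvalues of the elements ${\rm Ad}\,\rho(w)$, and their ratios, have bounded degree over a finitely generated field, so only finitely many roots of unity occur among them. After conjugating $\rho$, we may therefore find a primitive element $x$ with $\rho(x)\in T$ such that no root, and no ratio of distinct roots, takes $\rho(x)$ to a root of unity.

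The weights of $T$ on $T_oX\otimes\C$ are distinct roots. So a non-trivial power of $\rho(x)$ fixes no non-zero vector of $T_oX$ and preserves only finitely many subspaces. In particular, $o$ is its only fixed point in $X\cup\partial X$, and lies in every non-empty closed convex set which it preserves. Hence, if a subgroup $B$ of $F_n$ contains a non-trivial power of $x$, there is a smallest $\rho(B)$-invariant complete totally geodesic submanifold $Y(B)$ of $X$. There are only finitely many possibilities for $Y(B)$ when $x\in B$. A normal subgroup $B'$ of finite index in $B$ has $Y(B')=Y(B)$, since $Y(B')$ is $\rho(B)$-invariant. The same then holds for every subgroup of finite index.

Among all bases $x,z,\ldots,y$ of $F_n$ containing $x$, choose one which maximizes $\dim Y(B)$, where $B$ is generated by all the basis elements except $y$. For $w\in B$, let $B_w$ be obtained from $B$ by replacing the generator $z$ by $yw$. It is another free factor of the same kind. The set of $w'\in B$ for which $\rho(yw')$ preserves $Y(B_w)$ contains $w$, and is a coset of the stabilizer of $Y(B_w)$ in $B$. So finitely many such cosets cover $B$. When a group is covered by finitely many cosets, one of the subgroups involved has finite index (Neumann \cite{neumann}). Thus $Y(B_w)\supset Y(B)$ for some $w$, and equality holds by maximality. Then $\rho(y)$ preserves $Y(B)$. Since $\rho(F_n)$ is dense, $Y(B)=X$.

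Let $H$ be the Zariski closure of $\rho(B)$. It fixes no point of $\partial X$, so it lies in no proper parabolic subgroup and is reductive. By Mostow \cite{mostow}, $H$ is invariant under some Cartan involution and so has a totally geodesic orbit. This orbit must be $X$, so $H=G$. Finally, $\rho(x)$ has infinite order and lies in a compact group. Therefore $\rho(B)$ is Zariski dense and not discrete, and hence it is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
The groups $\SO_0(2k,1)$, ${\rm PU}(k,1)$, ${\rm PSp}(k,1)$ and $F_4^{-20}$ have compact Cartan subgroups, so Proposition \ref{positive} applies to them. The remaining groups of real rank one are $\SO_0(3,1)=\PSL(2,\C)$ and the groups covered by Theorem \ref{main}.
\end{proof}

\end{document}
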